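\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Df}{Definition}[section]
\newtheorem{Te}[Df]{Theorem}
\newtheorem{Po}[Df]{Proposition}
\newtheorem{Cr}[Df]{Corollary}
\newtheorem{Lm}[Df]{Lemma}
\newcommand{\Bdm}{\noindent{\it Proof.}\ }
\newcommand{\Edm}{\ \rule{2mm}{2mm}\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\tHH}{\widetilde{HH}}
\newcommand{\tHK}{\widetilde{HK}}
\newcommand{\capK}{\underset{K}{\frown}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Koszul duality of calculi for arbitrary quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger, Lambre and Solotar proved a Koszul duality theorem for the Koszul cohomology algebra of any quadratic algebra $A$. We prove that their isomorphism also respects the Gerstenhaber brackets, up to sign, on all classes which come from the Hochschild cohomology of both $A$ and $A^!$. This follows from a Mayer-Vietoris sequence, and it extends to a duality of Tamarkin-Tsygan calculi. The restriction on the classes cannot be removed: an example shows that the bracket does not descend to Koszul cohomology, and that the Koszul cup product need not be graded commutative. We also prove, in characteristic zero, the conjecture that higher Koszul homology detects Koszul algebras. It fails in every positive characteristic, and the two other conjectures of the same authors are false.
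\end{abstract}

\tableofcontents

\section{Introduction}

A quadratic algebra over a field $k$ is an algebra $A=T(V)/(R)$ with $R\subseteq V\otimes V$. When $V$ is finite dimensional, its Koszul dual is $A^!=T(V^*)/(R^\perp)$. By using the Koszul complex in place of the bar resolution, Berger, Lambre and Solotar~\cite{BLS} attached to $A$ a cohomology algebra $HK^\bullet(A)$ and a homology $HK_\bullet(A)$. Their main theorem is an isomorphism of bigraded algebras
\begin{equation}\label{bls}
HK^\bullet(A)\cong \tHK^\bullet(A^!),
\end{equation}
where the tilde indicates a change of signs. It holds whether or not $A$ is Koszul. Our purpose is to extend (\ref{bls}) to the Gerstenhaber bracket and the Connes differential, and to show where such an extension has to stop.

If $A$ is Koszul, (\ref{bls}) is Buchweitz's isomorphism of Hochschild cohomology algebras. Keller~\cite{K1} lifted it to the $B_\infty$-algebras of cochains, and Herscovich~\cite{H} proved that the two Tamarkin-Tsygan calculi~\cite{TT} are dual. There are versions for more general algebras~\cite{FMT,H,K2}, but they use the derived Koszul dual, which is quasi-isomorphic to $A^!$ only when $A$ is Koszul. The Koszul calculus itself has been developed in~\cite{B,BT,BS,BM}. Whether its cup product is graded commutative was asked in~\cite{BLS} and left open in~\cite{BS}.

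In Section 2, we recall the restriction maps
$$\chi:HH^\bullet(A)\longrightarrow HK^\bullet(A),\qquad \chi^!:\tHH^\bullet(A^!)\longrightarrow \tHK^\bullet(A^!).$$
Here $\tHH$ is the Hochschild (co)homology of $A^!$ with $V^*$ in degree $1$, indexed by the total degree. We identify the two targets by (\ref{bls}) and we set $\mathcal Z^\bullet=\mathrm{im}\,\chi\cap \mathrm{im}\,\chi^!$. Sections 3 and 4 contain the proof of our main result.

\begin{Te}\label{main}
Let $V$ be finite dimensional and let $A=T(V)/(R)$ be any quadratic algebra.

(i) There is a dg Lie algebra $\mathfrak m$, with dg Lie morphisms to the Hochschild cochains of $A$ and of $A^!$, which induce a long exact sequence
\begin{equation}\label{MV}
\cdots\to H^{p-1}(\mathfrak m)\to HH^p(A)\oplus \tHH^p(A^!)\xrightarrow{\chi+\chi^!} HK^p(A)\to H^p(\mathfrak m)\to\cdots.
\end{equation}

(ii) If $\chi(\alpha)=\chi^!(\beta)$ and $\chi(\alpha')=\chi^!(\beta')$, then
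\begin{equation}\label{bracket}
\chi([\alpha,\alpha'])=-\chi^!([\beta,\beta']).
\end{equation}
The algebra $\mathcal Z^\bullet$ inherits a Gerstenhaber bracket from $A$, and the opposite bracket from $A^!$.

(iii) There are canonical subspaces $\mathcal Z_\bullet\subseteq HH_\bullet(A)$ and $\mathcal Z^!_\bullet\subseteq \tHH_\bullet(A^!)$, in perfect duality in each weight, such that $(\mathcal Z^\bullet,\mathcal Z_\bullet)$ and $(\mathcal Z^\bullet,\mathcal Z^!_\bullet)$ inherit Tamarkin-Tsygan calculi from $A$ and $A^!$. Their contractions are adjoint, and their Connes differentials are anti-adjoint.

If $A$ is Koszul, the two morphisms in (i) are quasi-isomorphisms, and the two calculi in (iii) are the whole Hochschild calculi.
\end{Te}

The proof consists in evaluating Hochschild cochains of $A\otimes A^!$ at the canonical element of $V\otimes V^*$. Keller~\cite{K1} already compares two Hochschild complexes through a third one, which he obtains from a triangular dg category. At the cochain level we treat the Lie structure only, and we make no claim about the full $B_\infty$-structure.

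One would like to have such a calculus on the whole of $HK^\bullet(A)$ and $HK_\bullet(A)$. In Section 7 we show that this is impossible. This answers questions raised in Subsections 3.4, 4.3 and 6.3 of~\cite{BLS}, and in~\cite{BS}.

\begin{Te}\label{sharp}
Over any field, there is a quadratic algebra $A$ with four generators such that

(i) the algebra $HK^\bullet(A)$ is not graded commutative,

(ii) the $HK^\bullet(A)$-bimodule $HK_\bullet(A)$ is not graded symmetric,

(iii) there is no bilinear bracket on $HK^\bullet(A)$ for which $\chi$ preserves brackets,

(iv) the Connes differential of $HH_\bullet(A)$ does not lift to $HK_\bullet(A)$.

\noindent Moreover, every finitely generated quadratic algebra is a subalgebra of the even Koszul cohomology of some quadratic algebra.
\end{Te}

Section 5 deals with the recognition of Koszul algebras inside the Koszul calculus. The higher Koszul homology $HK^{hi}_\bullet(A)$ is the homology of $HK_\bullet(A)$ for the cap product by the class of the Euler derivation. Conjecture 6.5 of~\cite{BLS} asserts that $A$ is Koszul if and only if $HK^{hi}_\bullet(A)$ is $k$, concentrated in degree $0$. The ``only if'' part is proved there in characteristic zero. Denote by $K_\ell(A)$ the left Koszul complex.

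\begin{Te}\label{conj}
Let $A$ be a non-Koszul quadratic algebra, and let $q$ be the least positive integer such that $H_q(K_\ell(A))\neq0$. Then $HK^{hi}_q(A)\neq 0$. If $\mathrm{char}(k)=0$, then moreover $HK^{hi}_p(A)=0$ for $0<p<q$.
\end{Te}

Thus the conjecture is true in characteristic zero. We show that its ``only if'' part is false in every positive characteristic. Conjectures 6.6 and 7.3 of~\cite{BLS} are disproved in Propositions \ref{c66} and \ref{c73}.

\section{Koszul cochains and Hochschild cochains}

The field $k$ is arbitrary. Except in Section 5, $V$ is finite dimensional, with basis $(x_i)$ and dual basis $(\xi_i)$. The length grading of $A$ and $A^!$ is called the \emph{weight}. We also use a \emph{degree} $|\cdot|$, which governs the Koszul sign rule: $A$ is in degree $0$, and $A^!_p$ is in degree $p$.

\subsection{Recalling the Koszul duality}

Set $W_p=\bigcap_{i+2+j=p}V^{\otimes i}\otimes R\otimes V^{\otimes j}$, with $W_0=k$ and $W_1=V$, and let $W^!_p$ be the corresponding spaces for $A^!$. The Koszul complex $K(A)=A\otimes W_\bullet\otimes A$ is a subcomplex of the bar resolution. For a bimodule $M$, the spaces $HK_\bullet(A,M)$ and $HK^\bullet(A,M)$ are the homologies of $M\otimes W_\bullet$ and $Hom(W_\bullet,M)$ for
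\begin{align}
b_K(m\otimes v_1\ldots v_p)&=mv_1\otimes v_2\ldots v_p+(-1)^pv_pm\otimes v_1\ldots v_{p-1},\label{bK}\\
b_K(f)(v_1\ldots v_{p+1})&=f(v_1\ldots v_p)v_{p+1}-(-1)^pv_1f(v_2\ldots v_{p+1}).\nonumber
\end{align}
As in~\cite{BLS}, $v_1\ldots v_p$ stands for a sum of tensors lying in $W_p$, and $M$ is omitted when $M=A$.

Consider the graded algebra $D=A\otimes A^!$ and its element $e=\sum_i x_i\otimes\xi_i$, which has degree $1$ and square $0$. Since $A^!_p=W_p^*$ and $A_m=(W^!_m)^*$, there are canonical isomorphisms
$$Hom(W_p,A_m)\longrightarrow A_m\otimes A^!_p\longleftarrow Hom(W^!_m,A^!_p).$$
The resulting isomorphism between the outer terms is the one which induces (\ref{bls}), see~\cite[Definition 8.5]{BLS}. Multiply both arrows by $(-1)^{p(p-1)/2}$. This absorbs the sign $(-1)^{pq}$ in the two cup products of~\cite{BLS}, so that both become the product of $D$. Both differentials become $-[e,-]$, where the bracket is the graded commutator. From now on we identify
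\begin{equation}\label{ident}
HK^\bullet(A)=H(D,-[e,-])=\tHK^\bullet(A^!).
\end{equation}
For Koszul algebras, this model of Hochschild cohomology is well known; see~\cite{N,H}.

\subsection{Hochschild cochains}

Let $S$ be one of $A$, $A^!$, $D$. We identify $\bar S=S/k$ with the augmentation ideal, and we denote by $s$ the shift of degree $-1$. The space $T_S=\bigoplus_{n\geq 0}(s\bar S)^{\otimes n}$ is a coalgebra for deconcatenation, with counit $\varepsilon$.

Let $\g(S)$ be the space of finite sums of weight homogeneous maps $(s\bar S)^{\otimes n}\to sS$, $n\geq0$. For $D$, homogeneity refers to both weights. We also view these maps as maps on $(sS)^{\otimes n}$ which are \emph{normalized}, that is, which vanish when an argument is $s1$. Each $\Phi\in\g(S)$ defines a coderivation $\hat\Phi$ of $T_S$, whose component in $s\bar S$ is the class of $\Phi$. Note that $\varepsilon\hat\Phi=0$. The Gerstenhaber product is $\Psi\circ\Phi=\Psi\hat\Phi$, the sum of the insertions of $\Phi$ in $\Psi$, and the Gerstenhaber bracket is its graded commutator.

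Set $\mu(sa,sa')=(-1)^{|a|}s(aa')$. For $\Phi$ of degree $p-1$, the differential and the cup product are
$$b\Phi=[\mu,\Phi],\qquad \Phi\smile\Psi=(-1)^p\mu(\Phi\otimes\Psi),$$
where the insertions are computed on tensor powers of $sS$. Then $\g(S)$ is a dg Lie algebra, and we set
$$HH^p(A)=H^{p-1}(\g(A)),\qquad \tHH^p(A^!)=H^{p-1}(\g(A^!)).$$
So Hochschild cohomology is always taken in the weight graded sense.

For $F\in\g(A)$ and $G\in\g(A^!)$ with $n$ arguments, extension of scalars defines $\iota F$ and $\iota G$ in $\g(D)$. On arguments $y_j=s(a_j\otimes c_j)$, they are given by
\begin{align*}
\iota F(y_1,\ldots,y_n)&=(-1)^{\sum_j(n-j)|c_j|}\,F(sa_1,\ldots,sa_n)\otimes c_1\cdots c_n,\\
\iota G(y_1,\ldots,y_n)&=a_1\cdots a_n\otimes G(sc_1,\ldots,sc_n).
\end{align*}
These formulas make sense for non-normalized maps as well. They send $\mu$ to $\mu$, and they commute with insertions because $A^!$ and $A$ are associative. Hence both maps $\iota$ commute with $b$ and $\smile$.

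\subsection{Evaluation at the canonical element}

The element $u=se$ has degree $0$. For $\Phi\in\g(D)$, we set $\ev(\Phi)=s^{-1}\Phi(u,\ldots,u)\in D$.

\begin{Lm}\label{ev}
For $\Phi$ and $\Psi$ in $\g(D)$, one has
$$\ev(b\Phi)=-[e,\ev(\Phi)],\qquad \ev(\Phi\smile\Psi)=\ev(\Phi)\,\ev(\Psi).$$
If $\ev(\Phi)=0$, then $\ev(\Psi\circ\Phi)=0$.
\end{Lm}
\Bdm
Set $y=\ev(\Phi)$. Since $u$ has degree $0$,
$$(\Psi\circ\Phi)(u,\ldots,u)=\sum\Psi(u,\ldots,u,sy,u,\ldots,u),$$
which gives the last assertion. As $\mu(u,u)=-s(e^2)=0$, the same formula shows that $\Phi\circ\mu$ vanishes on $(u,\ldots,u)$. Therefore
$$s\,\ev(b\Phi)=\mu(sy,u)+\mu(u,sy)=s\big((-1)^{|y|}ye-ey\big).$$
The formula for $\smile$ follows from the definition of $\mu$.
\Edm

We set $\chi(F)=\ev(\iota F)$ and $\chi^!(G)=\ev(\iota G)$. If $F$ has $p$ arguments and $G$ has $m$ arguments, then
\begin{align*}
\chi(F)&=(-1)^{p(p-1)/2}\sum s^{-1}F(sx_{i_1},\ldots,sx_{i_p})\otimes\xi_{i_1}\cdots\xi_{i_p},\\
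\chi^!(G)&=\sum x_{i_1}\cdots x_{i_m}\otimes s^{-1}G(s\xi_{i_1},\ldots,s\xi_{i_m}).
\end{align*}
Under (\ref{ident}), $\chi(F)$ is the restriction of $F$ to $W_p$, denoted by $\chi^*(F)$ in~\cite{BLS}. Likewise $\chi^!(G)$ is the restriction of $G$ to $W^!_m$, with a sign depending on its degree. Both maps are surjective morphisms of dg algebras, and we keep the same names in cohomology. If $A$ is Koszul, so is $A^!$. The two Koszul complexes are then resolutions, so $\chi$ and $\chi^!$ are quasi-isomorphisms.

\section{Koszul duality in cohomology}

The two images of $\iota$ do not commute for the Gerstenhaber bracket, although they are known to commute in cohomology (compare~\cite{LZ}). We first correct this at the cochain level.

\subsection{Cochains compatible with shuffles}

Regard $A$ and $A^!$ as subalgebras of $D$. Shuffling words, with Koszul signs, defines a coalgebra morphism
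$$\sh:T_A\otimes T_{A^!}\longrightarrow T_D.$$
By the Eilenberg-Zilber theorem~\cite[Chapters VIII and X]{ML}, its $D$-bimodule extension is a morphism from the tensor product of the normalized bar resolutions of $A$ and $A^!$ to the normalized bar resolution of $D$, lifting the identity of $D$.

\begin{Lm}\label{acyclic}
The space $\mathfrak n=\{\Phi\in\g(D)\ ;\ \Phi\,\sh=0\}$ is an acyclic subcomplex of $\g(D)$.
\end{Lm}
\Bdm
The above morphism of free resolutions is a homotopy equivalence respecting the weights. Applying the graded $Hom_{D^e}(-,D)$, we see that $\Phi\mapsto\Phi\,\sh$ is a quasi-isomorphism. It is surjective because $\sh$ is injective: $v\otimes w$ is recovered from $\sh(v\otimes w)$ by keeping the words in which all letters from $\bar A$ come first. So its kernel is acyclic.
\Edm

For $F\in\g(A)$ and $G\in\g(A^!)$, define $F\boxplus G:T_A\otimes T_{A^!}\to sD$ by
$$(F\boxplus G)(v\otimes w)=\varepsilon(w)F(v)+\varepsilon(v)G(w).$$
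Since $F$ is normalized, $\iota F$ vanishes as soon as an argument lies in $sA^!$, and symmetrically for $G$. Hence
\begin{equation}\label{box}
(\iota F+\iota G)\,\sh=F\boxplus G.
\end{equation}

\begin{Df}
We denote by $\mathfrak s$ the space of triples $(F,G,\Phi)$ in $\g(A)\times\g(A^!)\times\g(D)$ such that $\Phi\,\sh=F\boxplus G$. We denote by $\mathfrak m$ the subspace of $\mathfrak s$ defined by $\ev(\Phi)=0$.
\end{Df}

\begin{Po}\label{s}
The spaces $\mathfrak s$ and $\mathfrak m$ are dg Lie subalgebras of $\g(A)\times\g(A^!)\times\g(D)$. The projection $\mathfrak s\to\g(A)\times\g(A^!)$ is a quasi-isomorphism.
\end{Po}
\Bdm
By (\ref{box}), the map $(F,G,N)\mapsto(F,G,\iota F+\iota G+N)$ is a bijection from $\g(A)\oplus\g(A^!)\oplus\mathfrak n$ onto $\mathfrak s$, and it commutes with $b$. So $\mathfrak s$ is a subcomplex, and the last assertion follows from Lemma \ref{acyclic}.

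Let $(F,G,\Phi)\in\mathfrak s$ be homogeneous for the degree. We claim that
\begin{equation}\label{coder}
\hat\Phi\,\sh=\sh\,(\hat F\otimes1+1\otimes\hat G).
\end{equation}
Both sides are coderivations along the coalgebra morphism $\sh$, with values in the tensor coalgebra $T_D$. Such a map is determined by its component in $s\bar D$. On both sides, this component is the class of $F\boxplus G$, which proves the claim.

Let $(F',G',\Phi')$ be another element of $\mathfrak s$. From (\ref{coder}) and $\varepsilon\hat F=\varepsilon\hat G=0$, we get
$$(\Phi'\circ\Phi)\,\sh=(F'\boxplus G')(\hat F\otimes1+1\otimes\hat G)=(F'\circ F)\boxplus(G'\circ G).$$
Thus $\mathfrak s$ is stable under $\circ$, hence under the bracket. By Lemma \ref{ev}, $\mathfrak m$ is stable under $b$ and $\circ$.
\Edm

\subsection{Proof of Theorem \ref{main} (i) and (ii)}\label{pfcoh}

The two morphisms in (i) are the projections of $\mathfrak m$ to $\g(A)$ and $\g(A^!)$. The map $(F,G,\Phi)\mapsto\ev(\Phi)$ from $\mathfrak s$ to $(D,-[e,-])$ has degree $1$ and commutes with the differentials. Its kernel is $\mathfrak m$. It sends $(F,G,\iota F+\iota G)$ to $\chi(F)+\chi^!(G)$, so it is surjective. By Proposition \ref{s}, the associated long exact sequence is (\ref{MV}).

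If $A$ is Koszul, $\chi$ and $\chi^!$ are bijective in cohomology. Then (\ref{MV}) identifies $H(\mathfrak m)$ with the graph of $-(\chi^!)^{-1}\chi$, and both projections are quasi-isomorphisms.

In general, the kernel of $\chi+\chi^!$ is the image of $H(\mathfrak m)$, so it is a Lie subalgebra of $HH^\bullet(A)\times\tHH^\bullet(A^!)$. Under the assumptions of (ii), it contains $(\alpha,-\beta)$ and $(\alpha',-\beta')$. It therefore contains $([\alpha,\alpha'],[\beta,\beta'])$, which is (\ref{bracket}).

Since $\chi$ and $\chi^!$ are algebra morphisms, (\ref{bracket}) shows that $\chi^{-1}(\mathcal Z^\bullet)$ is a Gerstenhaber subalgebra of $HH^\bullet(A)$. Taking $\beta=0$, we see that $\ker\chi$ is an ideal of this subalgebra for the bracket as well as for the product. So the quotient $\mathcal Z^\bullet$ is a Gerstenhaber algebra. The same argument applies to $A^!$, and the two brackets are opposite by (\ref{bracket}).
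\Edm

The restriction maps are bijective on classes of cochains with at most one argument~\cite[Subsection 2.3]{BLS}. Hence $\mathcal Z^\bullet$ always contains all classes in $\mathrm{im}\,\chi$ represented by maps $W_p\to A_m$ with $m\leq1$, and all classes in $\mathrm{im}\,\chi^!$ represented by such maps with $p\leq 1$.

\section{Koszul duality in homology}

\subsection{Standard facts on Hochschild chains}

Let $C(S)=S\otimes T_S$ be the normalized Hochschild complex of the graded algebra $S$, with differential $b$ and Connes differential $B$. For $\Phi\in\g(S)$ of degree $p-1$ with $r$ arguments, the contraction is
$$i_\Phi(a\otimes y_1\ldots y_n)=(-1)^{p|a|}\,a\,s^{-1}\Phi(y_1,\ldots,y_r)\otimes y_{r+1}\ldots y_n.$$
On classes, the operations $\smile$, $[-,-]$, $i$ and $B$ form the Tamarkin-Tsygan calculus of $S$~\cite{TT}.

The shuffle product $\times:C(A)\otimes C(A^!)\to C(D)$ is defined by
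$$(a\otimes v)\times(a'\otimes w)=(-1)^{|a'||v|}aa'\otimes\sh(v\otimes w).$$
We use the K\"unneth theorem~\cite[Sections 4.2 and 4.3]{L}, which holds for graded algebras with the sign rule. It says that $\times$ is a homotopy equivalence, with inverse the Alexander-Whitney map, and that in homology $B$ corresponds to $B\otimes1+1\otimes B$.

For $F\in\g(A)$ and $G\in\g(A^!)$ of degree $p-1$, one has
\begin{equation}\label{icross}
i_{\iota F}(\gamma\times\gamma')=i_F\gamma\times\gamma',\qquad
i_{\iota G}(\gamma\times\gamma')=(-1)^{p|\gamma|}\gamma\times i_G\gamma'.
\end{equation}
Indeed, if $F$ has $r$ arguments, only the shuffles whose first $r$ letters come from $A$ contribute to the first formula, and their remaining letters are shuffled arbitrarily. The argument for $G$ is the same.

\subsection{The canonical cycle}

For $y\in D$, set $\kappa(y)=\sum_{n\geq0}y\otimes u^{\otimes n}$. We work in the product of the weight components of $C(D)$, in each of which this sum is finite. Since $e^2=0$, only the two extreme terms of $b$ survive, and
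\begin{equation}\label{kappa}
b\,\kappa(y)=-\kappa([e,y]).
\end{equation}
So $\kappa(1)$ is a cycle. We denote by $c$ its class in the completed tensor product of $HH_\bullet(A)$ and $\tHH_\bullet(A^!)$.

\begin{Po}\label{c}
One has $(B\otimes1+1\otimes B)(c)=0$. If $\chi(\alpha)=\chi^!(\beta)$, then $(i_\alpha\otimes1)(c)=(1\otimes i_\beta)(c)$.
\end{Po}
\Bdm
The normalized operator $B$ vanishes on $1\otimes T_D$, which gives the first equality. Let $F$ and $G$ represent $\alpha$ and $\beta$, and set $\Phi=\iota F-\iota G$. By definition, $i_\Phi\kappa(1)=\kappa(\ev(\Phi))$. As $\ev(\Phi)=\chi(F)-\chi^!(G)$ is a coboundary, this chain is a boundary by (\ref{kappa}). We conclude by (\ref{icross}).
\Edm

Graded duals being denoted by a star, define
$$\Theta:\tHH_\bullet(A^!)^*\longrightarrow HH_\bullet(A),\qquad \Theta(\lambda)=(1\otimes\lambda)(c).$$
Recall that $A\otimes W_\bullet$ is a subcomplex of $C(A)$. In the same way, $A^!\otimes W^!_\bullet$ is a subcomplex of $C(A^!)$.

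\begin{Po}\label{theta}
The map $\Theta$ factors as
$$\tHH_\bullet(A^!)^*\longrightarrow H(A^!\otimes W^!_\bullet)^*\cong HK_\bullet(A)\longrightarrow HH_\bullet(A),$$
where the outer maps come from the two inclusions. If $A$ is Koszul, $\Theta$ is bijective.
\end{Po}
\Bdm
The Alexander-Whitney map applies last faces to the first factor and first faces to the second one. It sends $1\otimes u^{\otimes n}$ to
$$\sum_{p=0}^n\pm\sum_{i_1,\ldots,i_n}
(x_{i_{p+1}}\cdots x_{i_n}\otimes sx_{i_1}\ldots sx_{i_p})\otimes
(\xi_{i_1}\cdots\xi_{i_p}\otimes s\xi_{i_{p+1}}\ldots s\xi_{i_n}),$$
where the sign depends only on $n$ and $p$. The inner sum is the canonical element of the perfect duality between $A_{n-p}\otimes W_p$ and $A^!_p\otimes W^!_{n-p}$. So $c$ is represented by a nondegenerate cycle in the tensor product of the two subcomplexes. Such a cycle identifies the first subcomplex with the dual of the second, which gives the factorization. If $A$ is Koszul, both inclusions are quasi-isomorphisms.
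\Edm

The middle isomorphism is a form of the homological duality of~\cite[Theorem 8.8]{BLS}. For the derived Koszul dual, the counterpart of Proposition \ref{c} is in~\cite{H}.

\subsection{Proof of Theorem \ref{main} (iii)}

Let $\mathcal Z_\bullet$ be the image of $\Theta$, and let $\mathcal Z^!_\bullet$ be the space of all $(\lambda\otimes1)(c)$ with $\lambda\in HH_\bullet(A)^*$. In each weight, these are the smallest subspaces whose tensor product contains the component of $c$. Hence $c$ puts them in perfect duality.

By Proposition \ref{c}, $\mathcal Z_\bullet$ is stable under $B$, and under $i_\alpha$ for $\alpha\in\chi^{-1}(\mathcal Z^\bullet)$. Taking $\beta=0$, we see that $i_\alpha$ vanishes on $\mathcal Z_\bullet$ when $\chi(\alpha)=0$. Together with Subsection \ref{pfcoh}, this shows that the four operations pass to $(\mathcal Z^\bullet,\mathcal Z_\bullet)$. The axioms of a calculus are identities between these operations, so they still hold. The same argument applies to $(\mathcal Z^\bullet,\mathcal Z^!_\bullet)$.

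The two equalities of Proposition \ref{c} are the asserted adjointness relations. If $A$ is Koszul, Proposition \ref{theta} shows that $\mathcal Z_\bullet=HH_\bullet(A)$ and $\mathcal Z^!_\bullet=\tHH_\bullet(A^!)$.
\Edm

\section{Higher Koszul homology and Koszul algebras}

In this section, $V$ may have any dimension. The left cap product by the fundamental $1$-cocycle is the operator
$$\partial(a\otimes v_1\ldots v_p)=(-1)^{p-1}v_pa\otimes v_1\ldots v_{p-1}$$
on $A\otimes W_\bullet$. By definition, $HK^{hi}_\bullet(A)$ is the homology of $HK_\bullet(A)$ for the differential induced by $\partial$. We will view $\partial$ as a first order variation of $b_K$.

\subsection{Twisted coefficients}

Set $O=k[t,t^{-1}]$ and $h=1-t$, with $t$ of weight $0$. Let $M$ be the space $O\otimes A$ with its usual right action, on which an element $a\in A_m$ acts on the left as multiplication by $t^ma$. By (\ref{bK}), the Koszul differential of $M\otimes W_\bullet=O\otimes A\otimes W_\bullet$ is
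$$d=b_K+h\partial.$$

The Hochschild complex of $A$ with coefficients in $M$ is the Hochschild complex of the $O$-algebra $O\otimes A$, twisted by the automorphism which is $t^m$ in weight $m$. Such a complex is paracyclic. It therefore carries an operator $B$ with $bB+Bb=1-T$, where $T$ is the diagonal action of the automorphism (\cite{GJ}, see also~\cite{GK}). Consequently,
\begin{equation}\label{torsion}
1-t^n\ \mbox{annihilates the part of total weight $n$ of}\ HH_\bullet(A,M).
\end{equation}

\begin{Lm}\label{bock}
If $HK^{hi}_q(A)=0$, then $h\,HK_q(A,M)=h^2HK_q(A,M)$.
\end{Lm}
\Bdm
Write a $q$-cycle for $d$ as $z=z_0+hz_1+h^2z_2$, with $z_0,z_1\in A\otimes W_q$ and $z_2\in M\otimes W_q$. Then $b_Kz_0=0$ and $\partial z_0=-b_Kz_1$. By assumption, $z_0=b_Kv+\partial v'$ for some $v,v'\in A\otimes W_{q+1}$ with $b_Kv'=0$. It follows that
$$hz-d(hv+v')=h^2(z_1+hz_2-\partial v).$$
The chain in parentheses is a cycle, because the complex has no $O$-torsion.
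\Edm

\subsection{Proof of Theorem \ref{conj}}

The complex $K(A)$ is a subcomplex of the minimal graded free bimodule resolution $P(A)=A\otimes E_\bullet\otimes A$, and $W_p$ is the part of weight $p$ of $E_p$~\cite[Subsection 2.4]{BLS}. The quotient is
$$Q=A\otimes E'_\bullet\otimes A,\qquad E'_p=E_p/W_p.$$
One has $E'_p=0$ for $p\leq2$, and $Q\neq0$ since $A$ is not Koszul. Let $r+1$ be the least index such that $E'_{r+1}\neq0$. Let $n$ be the least weight occurring in $E'_{r+1}$, and let $N\neq0$ be the corresponding component.

Let $M'$ be a bimodule graded by nonnegative weights. The complex $M'\otimes_{A^e}Q=M'\otimes E'_\bullet$ vanishes in degrees $\leq r$. By minimality, its differential takes values in $M'_{>0}\otimes E'_\bullet$. Hence, the subscript $n$ denoting the total weight,
\begin{equation}\label{lowest}
H_{r+1}(M'\otimes_{A^e}Q)_n=M'_0\otimes N.
\end{equation}
The same reasoning applies to $Q\otimes_Ak$. Since $P(A)\otimes_Ak$ is a resolution of $k$, one has $H_p(K_\ell(A))\cong H_{p+1}(Q\otimes_Ak)$ for $p>0$. Therefore $r=q$.

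Now take $M'=M$ and set $\mathcal H=HK_q(A,M)_n$. From (\ref{lowest}) we get an exact sequence of $O$-modules
$$HH_{q+1}(A,M)_n\longrightarrow O\otimes N\longrightarrow\mathcal H\longrightarrow HH_q(A,M)_n.$$
By (\ref{torsion}), the first map is zero, so $O\otimes N$ is a submodule of $\mathcal H$. By (\ref{torsion}) again, $I=(1-t^n)\mathcal H$ is contained in $O\otimes N$. It is nonzero, since it contains $(1-t^n)(O\otimes N)$.

Suppose that $HK^{hi}_q(A)=0$. Lemma \ref{bock} gives $hI=h^2I$, hence $I=hI$ because $I$ is torsion free. Then $I\subseteq\bigcap_jh^j(O\otimes N)=0$, a contradiction.

Finally, as $Q$ vanishes in degrees $\leq q$, the map $HK_p(A)\to HH_p(A)$ is bijective for $p<q$ and surjective for $p=q$. It intertwines $\partial$ with the cap product by the Euler derivation. So $HK^{hi}_p(A)\cong HH^{hi}_p(A)$ for $p<q$, where $HH^{hi}_\bullet(A)$ is the homology of $HH_\bullet(A)$ for this cap product. In characteristic zero, $HH^{hi}_p(A)=0$ for all $p>0$ by~\cite[Theorem 6.3]{BLS}.
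\Edm

\subsection{Consequences for the conjectures}

\begin{Cr}
Assume that $\mathrm{char}(k)=0$. A quadratic algebra $A$ is Koszul if and only if $HK^{hi}_0(A)\cong k$ and $HK^{hi}_p(A)=0$ for all $p>0$. In positive characteristic, this condition is sufficient but not necessary.
\end{Cr}
\Bdm
Sufficiency is Theorem \ref{conj}, and necessity in characteristic zero is~\cite[Theorem 6.4]{BLS}. In characteristic $l>0$, take the Koszul algebra $A=k\langle x,y\rangle$. Let $z\in A_{l-1}\otimes V=V^{\otimes l}$ be the sum of the $l$ distinct cyclic rotations of $x^{l-1}y$. Then $z\neq0$ and $b_Kz=0$. The class of $\partial z$ in $HK_0(A)=A/[A,A]$ is $l\,[x^{l-1}y]=0$. Since $W_2=0$, we get $HK^{hi}_1(A)\neq0$.
\Edm

Conjecture 6.6 of~\cite{BLS} predicts that $HK^{hi}_p(A)\cong H_p(K_\ell(A))$ for all $p$. By Theorem \ref{conj}, the two sides have the same first nonzero positive degree in characteristic zero. However, they are not isomorphic in general.

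\begin{Po}\label{c66}
Let $A=k\langle x,y,z,v,w\rangle/(xy,\ yz,\ vx-wz,\ vw)$. Then $HK^{hi}_3(A)=0$ and $H_3(K_\ell(A))\neq0$.
\end{Po}
\Bdm
An element of $R\otimes V$ has the form $xy\,a_1+yz\,a_2+(vx-wz)a_3+vw\,a_4$ with $a_i\in V$. It lies in $V\otimes R$ if and only if $ya_1$, $za_2$, $za_3$ and $xa_3+wa_4$ lie in $R$. This forces $a_1\in kz$ and $a_2=a_3=a_4=0$. So $W_3=k\,xyz$, and $W_4=(W_3\otimes V)\cap(V\otimes W_3)=0$.

No monomial occurring in a relation begins with $z$. Hence the linear map of $T(V)$ which deletes an initial $z$, and kills the words not beginning with $z$, preserves the ideal $(R)$. Thus $za=0$ implies $a=0$ in $A$. From
$$b_K(a\otimes xyz)=ax\otimes yz-za\otimes xy,$$
we obtain $HK_3(A)=0$. On the other hand, $v^2\neq0$ and $v^2x=vwz=0$ in $A$. So $v^2\otimes xyz$ is a nonzero cycle of $K_\ell(A)$, and it is not a boundary since $W_4=0$.
\Edm

\section{Higher Koszul cohomology and Calabi-Yau algebras}

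The higher Koszul cohomology $HK^\bullet_{hi}(A)$ is the homology of $HK^\bullet(A)$ for left multiplication by the class of $e$. Conjecture 7.3 of~\cite{BLS} states that a Koszul algebra is $n$-Calabi-Yau if and only if $HK^\bullet_{hi}(A)$ is $k$, concentrated in degree $n$. A quantum plane, which is Koszul, is a counterexample.

\begin{Po}\label{c73}
Let $\nu\in k$ be nonzero and not a root of unity, and let $A=k\langle x,y\rangle/(yx-\nu xy)$. Then $HK^\bullet_{hi}(A)$ is $k$, concentrated in degree $2$, but $A$ is not Calabi-Yau.
\end{Po}
\Bdm
The generators $\xi,\eta$ of $A^!$ satisfy $\xi^2=\eta^2=0$ and $\xi\eta=-\nu\eta\xi$. The elements $X=x\otimes\xi$ and $Y=y\otimes\eta$ generate an exterior algebra $\Lambda$ in $D$, and $e=X+Y$. Give $x,y,\xi,\eta$ the bidegrees $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$. This grading is preserved by $[e,-]$.

For $i,j\geq0$, the component of bidegree $(i,j)$ is $\Lambda x^iy^j$. On it, $[e,-]$ is left multiplication by $(1-\nu^j)X+(1-\nu^{-i})Y$. So it is acyclic unless $i=j=0$. For $j\geq 0$, the component $(-1,j)$ has basis $y^j\otimes\xi$, $y^{j+1}\otimes\eta\xi$, and $[e,-]$ sends the first element to $1-\nu$ times the second. So it is acyclic, and so are the components $(i,-1)$ for $i\geq0$. The remaining component is $k\,\xi\eta$.

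Thus $HK^\bullet(A)=\Lambda\oplus k\,\xi\eta$. Multiplication by $X+Y$ is acyclic on $\Lambda$, so $HK^\bullet_{hi}(A)=k\,\xi\eta$. If $A$ were $n$-Calabi-Yau, Van den Bergh duality~\cite{VdB} would give $HH_0(A)\cong HH^n(A)=HK^n(A)$. This is impossible, since $HH_0(A)$ maps onto $k[x]$, while $HK^\bullet(A)$ has dimension $5$.
\Edm

\section{A non-Koszul example}

We now prove Theorem \ref{sharp}. Let $A$ be the algebra with generators $x_0,x_1,y_0,y_1$ and relations
$$y_0^2=y_1^2,\quad x_0^2=-x_1^2,\quad x_0x_1=x_1x_0=0,\quad x_iy_i=y_ix_i=0\quad(i=0,1).$$
The dual generators $\xi_0,\xi_1,\eta_0,\eta_1$ of $A^!$ are subject to
$$\xi_0^2=\xi_1^2,\quad \eta_0^2=-\eta_1^2,\quad \eta_0\eta_1=\eta_1\eta_0=0,\quad \xi_i\eta_{1-i}=\eta_{1-i}\xi_i=0\quad(i=0,1).$$
Set $z=y_0^2=y_1^2$ and $\zeta=\xi_0^2=\xi_1^2$. Using the appropriate expression of each, we find
\begin{equation}\label{kill}
x_iz=zx_i=0,\qquad \eta_i\zeta=\zeta\eta_i=0\qquad(i=0,1).
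\end{equation}
In particular $z$ is central in $A$, and $\zeta$ is central in $A^!$.

\subsection{The Koszul cup product}

The algebra $U=k\langle y_0,y_1\rangle/(y_0^2-y_1^2)$ is a subalgebra of $A$, with a retraction $\pi$ killing the $x_i$. Similarly, $U'=k\langle\xi_0,\xi_1\rangle/(\xi_0^2-\xi_1^2)$ is a subalgebra of $A^!$, with a retraction $\pi'$ killing the $\eta_i$. Sending $y_0,y_1$ to the two generators in the group algebra of $\mathbb Z/2*\mathbb Z/2$, we see that
\begin{equation}\label{nc}
z^n\neq0\ \mbox{ for all } n,\qquad z^2y_0y_1\neq z^2y_1y_0.
\end{equation}
In the same way, $\zeta^n\neq0$ for all $n$.

\begin{Lm}\label{J}
The non-unital subalgebra $J=zU\otimes\zeta U'$ of $D$ consists of cocycles, and it embeds in $HK^\bullet(A)$.
\end{Lm}
\Bdm
One has $e=\sum_i(x_i\otimes\xi_i+y_i\otimes\eta_i)$. By (\ref{kill}) and centrality, $eJ=Je=0$. The algebra morphism $\pi\otimes\pi'$ kills $e$, hence it kills all coboundaries. It is the identity on $J$.
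\Edm

By (\ref{nc}), the classes of $zy_0\otimes\zeta$ and $zy_1\otimes\zeta$ in $HK^2(A)$ do not commute. This proves (i).

For the last assertion of the theorem, let $\Gamma=T(L)/(R_\Gamma)$ be a quadratic algebra with $L$ finite dimensional. Let $A_\Gamma$ be obtained from $A$ by adding the generators $L$, the relations $R_\Gamma$, and the relations $vy_i=y_iv$ for $v\in L$. Killing the $x_i$ retracts $A_\Gamma$ onto $U\otimes\Gamma$, in which $z$ is central. No relation involves a product of $L$ with an $x_i$, so $L^*\xi_i=\xi_iL^*=0$ in $A_\Gamma^!$. Let $\pi'$ kill $L^*$ as well. The proof of Lemma \ref{J} then applies to $z(U\otimes\Gamma)\otimes\zeta U'$. Hence the map sending $g\in\Gamma_n$ to the class of $z^ng\otimes\zeta^n$ in $HK^{2n}(A_\Gamma)$ is an injective algebra morphism.

\subsection{The Koszul cap products}

Define $\lambda:A\otimes W_2\to U$ by $\lambda(a\otimes r)=\zeta(r)\pi(a)$. For $w\in W_3$, one has
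$$\lambda(b_K(a\otimes w))=\sum_v\big((v^*\zeta)(w)\,\pi(av)-(\zeta v^*)(w)\,\pi(va)\big),$$
where $v$ runs over the four generators and $v^*$ is the dual generator. Every term vanishes, because $\pi(x_i)=0$ and $\eta_i\zeta=\zeta\eta_i=0$. So $\lambda$ is defined on $HK_2(A)$.

Choose $w\in W_4=(A^!_4)^*$ which factors through $\pi'$ and takes the value $1$ on $\zeta^2$. As a tensor $w=v_1v_2v_3v_4$, it involves only $x_0$ and $x_1$. By (\ref{kill}), $\gamma=zy_1\otimes w$ is a Koszul cycle. By Lemma \ref{J}, $f(r)=\zeta(r)zy_0$ defines a Koszul $2$-cocycle. The two cap products~\cite[Definition 4.1]{BLS} are
$$f\capK\gamma=f(v_3v_4)\,zy_1\otimes v_1v_2,\qquad \gamma\capK f=zy_1\,f(v_1v_2)\otimes v_3v_4.$$
Their images under $\lambda$ are $z^2y_0y_1$ and $z^2y_1y_0$. These differ by (\ref{nc}), which proves (ii).

\subsection{The Gerstenhaber bracket}

Set $\sigma=x_0^2=-x_1^2$. The relations give $V\sigma=\sigma V=0$. The elements
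$$z,\ \sigma,\ y_0y_1,\ y_1y_0,\ x_0y_1,\ y_1x_0,\ x_1y_0,\ y_0x_1$$
form a basis of $A_2$, whose dual basis is denoted with stars. Linear forms on $A_1$ or $A_2$ are extended by zero to the other weights. Consider the linear form
$$\phi=(x_0y_1)^*\otimes\eta_1\otimes\xi_1+\xi_0\otimes z^*\otimes\xi_1+\xi_0\otimes\eta_0\otimes(y_0x_1)^*$$
on $\bar A^{\otimes3}$. It vanishes on $V^{\otimes3}$. Up to sign, its Hochschild coboundary with trivial coefficients is
$$\xi_0\otimes\eta_1\otimes\eta_1\otimes\xi_1-\xi_0\otimes(\eta_0\otimes\eta_0+\eta_1\otimes\eta_1)\otimes\xi_1+\xi_0\otimes\eta_0\otimes\eta_0\otimes\xi_1=0.$$
As $k\sigma$ is a trivial sub-bimodule of $A$, the map $F=\phi\,\sigma$ is a Hochschild $3$-cocycle with values in $A$, and $\chi(F)=0$.

The central element $z$ is a Hochschild $0$-cocycle. For $v,v'\in V$, omitting the shifts,
$$[F,z](v,v')=F(z,v,v')-F(v,z,v')+F(v,v',z)=-\xi_0(v)\,\xi_1(v')\,\sigma.$$
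So $[F,z]$ takes the value $-\sigma$ on the element $r=x_0\otimes x_1-x_1\otimes x_0$ of $R$. If its restriction to $R$ were a Koszul coboundary, it would be $b_K(g)$ for some $g:V\to V$, by homogeneity. But
$$b_K(g)(r)=[g(x_0),x_1]+[x_0,g(x_1)]$$
is a sum of commutators of elements of $V$. It is killed by $\sigma^*$, since the bilinear form $(v,v')\mapsto\sigma^*(vv')$ is symmetric. Thus $\chi([F,z])\neq0$ in $HK^2(A)$, although $\chi(F)=0$. This proves (iii).

\subsection{The Connes differential}

By (\ref{kill}), $\gamma=z\otimes x_1\otimes x_0\in A\otimes R$ is a Koszul $2$-cycle. In the normalized Hochschild complex,
$$B\gamma=1\otimes(z\otimes x_1\otimes x_0+x_0\otimes z\otimes x_1+x_1\otimes x_0\otimes z).$$
Consider the tensor product of the augmentation of $A$ with $\phi$, a linear form on $A\otimes\bar A^{\otimes3}$. It vanishes on Hochschild boundaries because $\phi$ is a cocycle. It vanishes on $A\otimes W_3$, and it takes the value $1$ on $B\gamma$. So the class of $B\gamma$ is not in the image of $HK_3(A)\to HH_3(A)$. This proves (iv), and completes the proof of Theorem \ref{sharp}.
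\Edm

\end{document}
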